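\documentclass[12pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ord}{\mathcal O}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\II}{\mathcal I}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\Ktr}{K_{\mathrm{tr}}}

\title{Maximal canards under stiff Runge--Kutta collocation:\\
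stability on arbitrary meshes and the sharp uniform threshold error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Canards of fast--slow systems are computed by collocation, ideally with
slow-time steps \(k\) that do not depend on the singular parameter
\(\eps\).  The known Runge--Kutta threshold law requires \(k=\ord(\eps)\),
and the classical \(\eps\)-uniform theory of collocation excludes folds.
We prove that the Lobatto~IIIA method of every order \(2s\) is stable
through the fold on arbitrary meshes, uniformly for \(\eps\ge0\).  The
result holds with one fast and any number of slow variables.  It covers
planar maximal canards, true canards of folded saddles, and strong canards
of folded nodes with eigenvalue ratio below \(1/2\).

For \(s\ge2\), quasi-uniform meshes and explicit layer-free boundary
conditions, the nonlinear collocation equations have a locally unique
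solution with error \(\ord(k^{s+1}/(k+\sqrt\eps))\).  The planar threshold
satisfies
\[
 \abs{\lambda_k-\lambda^\eps}\le Ck^{s+1}\abs{\log(k+\sqrt\eps)}
\]
for all small \(k\) and \(\eps\), with no relation between them.  The van
der Pol system attains the resulting uniform rate, logarithm included.  For
the trapezoidal rule, the shift \(\Ktr k^2\) known for \(k=\ord(\eps)\)
persists to the differential-algebraic limit.  Gauss collocation, in
contrast, has a singular Jacobian at the canonical canard on some
arbitrarily fine quasi-uniform meshes.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A canard is an orbit of a fast--slow system that crosses a fold of the
critical manifold and continues along its repelling branch.  In the plane
this happens only in an exponentially narrow parameter window, whose
position is the maximal-canard threshold.  Forward integration amplifies
errors exponentially on the repelling branch.  Canards are therefore usually
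computed as solutions of boundary value problems, by collocation
\cite{GHW,DKO}.  The orbit varies slowly, so one hopes that a mesh adapted
to the slow motion is enough, however small the singular parameter \(\eps\)
may be.  We prove this for the Lobatto methods.

Our starting point is the theorem of Lu \cite{Lu} that a Runge--Kutta method
of order two moves the planar threshold by \(K_\theta h^2\eps^2\) to leading
order, for fast-time steps \(h\le h_0\).  The slow-time step is \(k=h\eps\),
so that theorem concerns computations with at least of order \(1/\eps\)
steps per passage.  Two regimes lie beyond it.  For \(\eps\ll k\ll\sqrt\eps\)
the fast relaxation is unresolved.  For \(k\gg\sqrt\eps\) the whole fold
region is shorter than one cell, and the rescaled fold equation no longer
approximates the scheme.  Our estimates hold across all three regimes and at
\(\eps=0\).  For the Lobatto~IIIA method with \(s+1\ge3\) stages on
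quasi-uniform meshes, they give
\begin{equation}
 \label{eq:headline}
 \sup_{0\le\eps\le\eps_0}\abs{\lambda_k-\lambda^\eps}
 \le Ck^{s+1}\abs{\log k},
\end{equation}
where \(\lambda^\eps\) is the threshold of the flow and \(\lambda_k\) that
of the collocation problem.  The number of cells needed for a given accuracy
is thus bounded independently of \(\eps\).  The rate in \eqref{eq:headline}
is optimal, although the classical order is \(2s\).

The mechanism is algebraic.  The derivative of the Lobatto node polynomial
is a Legendre polynomial.  Differentiating the linearized fast equation
therefore turns the Lobatto scheme into a Gauss scheme for a scalar
turning-point problem.  We test this problem with the derivative of its
unknown.  At the fold the normal eigenvalue vanishes but is increasing, and
this monotonicity makes the tested equation coercive.  The quadrature error
in the principal term is an exact square with the favourable sign, and it
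does not depend on where the fold lies in the mesh.  Neither mesh regularity
nor resolution of the fold region is needed for stability.  The choice of
method matters: for Gauss collocation applied to the original system,
stability on arbitrary meshes is false.

The continuous theory goes back to \cite{BCDD,DR,KS} in the plane and is
developed for folded singularities in \cite{SW,W}; see also \cite{DMD}.
Error bounds uniform in \(\eps\) were proved for Runge--Kutta methods near
attracting slow manifolds by Hairer, Lubich and Roche \cite{HLR}.  Ascher
and Weiss \cite{AW} proved such bounds for Gauss and Lobatto collocation of
boundary value problems without turning points, and already found Lobatto
points advantageous there.  Their work is the closest precedent for ours.
Kreiss, Nichols and Brown \cite{KNB} treat turning points by adapting the
mesh and the difference formula to the coefficients.  Koch, M\"arz,
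Praetorius and Weinm\"uller \cite{KMPW} analyse collocation for linear
differential-algebraic equations with a singularity at an endpoint.
Guckenheimer and Kuehn \cite{GK} use cubic collocation for normally
hyperbolic slow manifolds of saddle type, and Guckenheimer and LaMar
\cite{GL} report that standard collocation often needs very fine meshes in
fast--slow problems.  On the dynamical side, Engel, Kuehn, Petrera and Suris
\cite{EKPS} prove that Kahan's method preserves maximal canards of quadratic
fields.  Related results for fast--slow maps appear in \cite{EJ,JK}.  We know
of no earlier stability or error estimate for collocation through a canard
point that is uniform in \(\eps\) on meshes independent of \(\eps\).

Several of our tools are classical.  Energy identities based on Gauss
quadrature belong to the theory of algebraic stability \cite{HW}.  The
passage from a G{\aa}rding inequality to discrete stability is in the spirit
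of Schatz \cite{Schatz}, and the nonlinear step follows the pattern of
Keller \cite{Keller}.  Our boundary conditions are an instance of Kreiss's
bounded derivative principle \cite{Kreiss}.

Section~\ref{sec:setting} defines the canard problem and its discretization,
and Section~\ref{sec:results} states the results.
Section~\ref{sec:identity} derives the differentiated scheme,
Section~\ref{sec:stability} proves stability and convergence, and
Section~\ref{sec:threshold} estimates the threshold.
Section~\ref{sec:consequences} recovers the coefficient of \cite{Lu}, proves
sharpness, and treats folded singularities.  The appendices deal with the
reduced problem and with the Gauss counterexample.

\section{Singular canards and the collocation observable}
\label{sec:setting}

We work in slow time on \(I=[t_-,t_+]\), where \(t_-<0<t_+\), with
\begin{equation}
 \label{eq:system}
 \eps x'=f(z,\eps),\qquad y'=g(z,\eps),\qquad
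 z=(x,y)\in\R\times\R^m .
\end{equation}
The functions \(f\) and \(g\) are \(C^\infty\).  An unknown parameter is
treated as a slow variable with zero right-hand side.

\subsection{Admissible fold passages}

Let \(z^0=(x^0,y^0)\) be a smooth solution of \eqref{eq:system} for
\(\eps=0\).  Along \((z^0(t),0)\) put
\begin{equation}
 \label{eq:coefficients}
 a=f_x,\quad c=f_y,\quad p=g_x,\quad B=g_y,\qquad
 \beta=a'+cp,\quad \gamma=c'+cB .
\end{equation}
Here \(c,\gamma\) are row vectors and \(p\) is a column.  Let
\(b[z]\in\R^{m-1}\) be a smooth function of \((z(t_-),z(t_+))\) with
\(b[z^0]=0\), and let \(\ell\) be its linearization at \(z^0\).  The reduced
variational problem for \(e=(u,v)\) is
\begin{equation}
 \label{eq:reduced}
 au+cv=\phi,\qquad v'-pu-Bv=\psi,\qquad \ell[e]=r .
\end{equation}
Differentiating the first equation and using the second gives
\begin{equation}
 \label{eq:reduced-diff}
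 au'+\beta u+\gamma v=\phi'-c\psi .
\end{equation}

\begin{definition}[Admissible singular canard]
 \label{def:admissible}
The pair \((z^0,b)\) is admissible if
\begin{enumerate}
 \item[(H1)] \(a(0)=0\), \(a'(0)>0\), and \(ta(t)>0\) for \(t\ne0\);
 \item[(H2)] the number \(\sigma=-\beta(0)/a'(0)\) satisfies \(\sigma<1/2\);
 \item[(H3)] the only smooth solution of \eqref{eq:reduced} with zero data
 is \(e=0\).
\end{enumerate}
\end{definition}

We fix an admissible pair.  By (H1), the functions
\begin{equation}
 \label{eq:chi}
 \chi(t)=t/a(t),\qquad \kappa=\chi\beta
\end{equation}
are smooth, with \(\chi>0\) and \(\kappa(0)=-\sigma\).  For \(m=2\),
condition (H3) essentially says that \(b\) fixes the origin of time.

\begin{proposition}[Nondegeneracy]
 \label{prop:nondegenerate}
Let \(m=2\) and assume \textup{(H1)} and \textup{(H2)}.  Suppose that the
linear forms \(c(0)v\) and \(\beta(0)u+\gamma(0)v\) on \(\R^3\) are
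independent and that \(\ell[(z^0)']\ne0\).  Then \textup{(H3)} holds.
\end{proposition}

The proof is in Appendix~\ref{app:reduced}.  The main example is the
\emph{planar case}
\begin{equation}
 \label{eq:planar}
 \eps x'=f(x,y,\lambda,\eps),\qquad y'=g(x,y,\lambda,\eps),\qquad
 \lambda'=0,
\end{equation}
whose slow vector is \((y,\lambda)\).  At the origin we assume the usual
conditions for a generic canard point \cite{KS,Lu}: \(f=f_x=g=0\),
\(f_{xx}\ne0\), \(f_yg_x<0\), and
\[
 \TT=f_{xx}\Bigl(g_\lambda-\frac{g_yf_\lambda}{f_y}\Bigr)
     -g_x\Bigl(f_{x\lambda}-\frac{f_{xy}f_\lambda}{f_y}\Bigr)\ne0 .
\]
For \(\lambda=0\) the reduced flow extends smoothly through the origin, with
\((x^0)'(0)=-f_yg_x/f_{xx}\).  Let \(z^0\) be this solution, on any interval
on which it meets no other zero of \(f_x\).  Substitution in
\eqref{eq:coefficients} gives
\begin{equation}
 \label{eq:planar-data}
 a'(0)=-f_yg_x>0,\qquad \sigma=0,\qquad
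 \det\begin{pmatrix}c(0)\\ \gamma(0)\end{pmatrix}
 =\frac{f_y^2\,\TT}{f_{xx}}\ne0 .
\end{equation}
Hence every phase condition \(b\) with \(\ell[(z^0)']\ne0\) is admissible.

\subsection{Boundary slopes and the exact canard}

Two further boundary conditions are needed, one on each branch.  We choose
them so that they create no boundary layer at the accuracy considered.  Near
\(z^0(t_\pm)\), where \(f_x\ne0\), define
\begin{equation}
 \label{eq:slopes}
 \xi_0=0,\qquad
 \xi_{j+1}=f_x^{-1}\bigl\{\eps(\xi_j\,\partial_x\xi_j
            +\partial_y\xi_j\,g)-f_yg\bigr\}.
\end{equation}
Thus \(\xi_1=-f_yg/f_x\) is the fast component of the reduced velocity.  Fix
an integer \(s\ge1\), put \(J=s+5\), choose \(1\le j\le J\), and set
\begin{equation}
 \label{eq:delta}
 \xi=\xi_j,\qquad
 \delta=\begin{cases}\eps^j,&j<J,\\0,&j=J.\end{cases}
\end{equation}
Only \(f\), \(g\) and their derivatives enter \(\xi\).  The bounds in the
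abstract and in \eqref{eq:headline} refer to \(j=J\).

\begin{proposition}[Exact canard]
 \label{prop:exact}
For all small \(\eps\ge0\), system \eqref{eq:system} has a solution
\(z^\eps\), independent of \(j\), such that \(b[z^\eps]=0\) and
\[
 \norm{z^\eps-z^0}_{C^{s+4}}\le C\eps,\qquad
 \abs{(x^\eps)'(t_\pm)-\xi(z^\eps(t_\pm),\eps)}\le C\delta .
\]
\end{proposition}

Existence of these canards is classical in the standard cases \cite{KS,SW}.
Appendix~\ref{app:reduced} proves the form needed here.  In the planar case,
\(z^\eps\) follows both branches over a distance of order one.  Its
parameter \(\lambda^\eps\) is therefore the maximal-canard threshold, which
is itself defined only up to an exponentially small amount \cite{KS}.

\subsection{Lobatto collocation}

A mesh is any partition of \(I\) into cells \(K\), of lengths \(k_K\).  Put
\[
 k=\max_Kk_K,\quad k_*=\min_Kk_K,\qquad
 \rho=k+\sqrt\eps,\quad \rho_*=k_*+\sqrt\eps,\quad \rho_K=k_K+\sqrt\eps .
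\]
Let \(V\) be the space of continuous piecewise polynomials of degree at most
\(s\), and \(S\) the space of \(C^1\) piecewise polynomials of degree at most
\(s+1\).  Let \(\II\) denote interpolation into \(V\) at the \(s+1\) Lobatto
points of each cell.

\begin{definition}[Discrete canard and numerical threshold]
 \label{def:discrete}
A discrete canard is a zero \(z_k\in S^{1+m}\) of
\begin{equation}
 \label{eq:F}
 \FF(z)=\bigl(\eps x'-\II f(z,\eps),\ y'-\II g(z,\eps),\
   x'(t_\pm)-\xi(z(t_\pm),\eps),\ b[z]\bigr).
\end{equation}
In the planar case its constant component \(\lambda_k\) is the numerical
threshold.
\end{definition}

Since \(\dim S=\dim V+1\), the system is square.  For \(\eps>0\), its first
two components are exactly the stage equations of the Lobatto~IIIA method of
order \(2s\), and the slope conditions read \(f=\eps\xi\) at \(t_\pm\).  The
case \(s=1\) is the trapezoidal rule, and \(s=2\) is the formula used in
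\texttt{bvp4c} \cite{KiSh}.  In \cite{Lu} the numerical threshold is defined
by invariant graphs of the one-step map.  We use orbit segments, because
they remain meaningful when the step is too large for that map to be close
to the identity.

Freezing the coefficients of \(\FF'\) at \((z^0,0)\) gives the operator
\begin{equation}
 \label{eq:L}
 Le=\bigl(\eps u'-\II(au+cv),\ v'-\II(pu+Bv),\
   (u'-D_z\xi\,e)(t_\pm),\ \ell[e]\bigr).
\end{equation}

We write \(\norm\cdot\) for the norm of \(L^2(I)\), and \(\norm\cdot_K\) for
that of \(L^2(K)\).  Let \(Q_K\) be the \(s\)-point Gauss rule on \(K\), let
\(Q=\sum_KQ_K\), and put \(\norm\phi_Q^2=Q(\phi^2)\).  For \(\phi\) given at
the Gauss points, define the discrete \(H^1\) norm
\begin{equation}
 \label{eq:sharp}
 \norm\phi_\sharp=\inf_{\tilde\phi\in H^1(I)}
 \Bigl\{\norm{\tilde\phi}_{H^1}
 +\Bigl(\sum_K\rho_K^{-2}Q_K\bigl((\phi-\tilde\phi)^2\bigr)\Bigr)^{1/2}
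 \Bigr\}.
\end{equation}
Unknowns and residuals are measured by
\begin{align*}
 \norm e_\eps&=\norm u_{H^1}+\sqrt\eps\,\norm{u''}+\norm v_{H^2},\\
 \norm{(R,G,r_\pm,r)}_*&=\norm R_\infty+\norm{R'}_\sharp+\norm G_{H^1}
   +\abs{r_-}+\abs{r_+}+\abs r .
\end{align*}
Constants may depend on \(f,g,b,z^0,s\), and on the mesh ratio \(M\) when one
is specified.  They do not otherwise depend on the mesh or on \(\eps\).

\section{Uniform stability and threshold laws}
\label{sec:results}

\paragraph{The result in informal form.}
Lobatto collocation of a canard is well conditioned as soon as the mesh
resolves the slow motion.  The fold may lie anywhere in a cell.  The price of
not resolving it is a reduction of the threshold order from \(2s\) to
\(s+1\), with a logarithmic factor.

\subsection{Stability and convergence}

\begin{theorem}[Stability on arbitrary meshes]
 \label{thm:stability}
For every \(s\ge1\) there are \(\rho_0,C_0>0\) with the following property.
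For every mesh and every \(\eps\ge0\) with \(\rho\le\rho_0\), the operator
\(L\) is bijective and
\begin{equation}
 \label{eq:stability}
 \norm e_\eps\le C_0\norm{Le}_*\qquad(e\in S^{1+m}).
\end{equation}
\end{theorem}

Hypothesis (H2) cannot be relaxed in this theorem; see
Remark~\ref{rem:half}.  Uniqueness for the nonlinear equations will hold in
\begin{equation}
 \label{eq:N}
 \NN=\{z\in S^{1+m}:\mathsf d(z)\le\eta_0\},\qquad
 \mathsf d(z)=\norm{z-z^0}_{H^2}+\rho_*^{-1}\norm{z-z^0}_\infty ,
\end{equation}
where \(\eta_0>0\) is a small constant.

\begin{theorem}[Uniform convergence of the discrete canard]
 \label{thm:convergence}
Let \(s\ge2\).  There are \(\rho_0,\eta,C>0\) such that, if
\(\rho\le\rho_0\) and \(k^s\le\eta\rho_*\), there is exactly one discrete
canard \(z_k\) in \(\NN\), and
\begin{equation}
 \label{eq:convergence}
 \norm{z_k-z^\eps}_{H^1}\le C\Bigl(\frac{k^{s+1}}{k+\sqrt\eps}+\delta\Bigr).
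\end{equation}
\end{theorem}

The mesh condition holds for all \(\eps\ge0\) once \(k_*\ge k^s/\eta\).  It
admits every fine quasi-uniform mesh, and strongly graded meshes as well.

\subsection{The planar threshold}

\begin{theorem}[Threshold law at all stiffness ratios]
 \label{thm:threshold}
Consider the planar case and fix \(M\ge1\).  For all sufficiently small
\(\rho\) the following statements hold.
\begin{enumerate}
\item[(a)] If \(s\ge2\) and \(k\le Mk_*\), then
\begin{equation}
 \label{eq:threshold}
 \boxed{\abs{\lambda_k-\lambda^\eps}
 \le C\bigl(k^{s+1}\abs{\log\rho}+\rho\delta\bigr).}
\end{equation}
\item[(b)] If \(s=1\) and the mesh is uniform, there is exactly one discrete
canard in \(\NN\), and
\begin{equation}
 \label{eq:trapezoid}
 \boxed{\lambda_k-\lambda^\eps=\Ktr k^2+\ord\bigl(\rho(k^2+\delta)\bigr),
 \qquad \Ktr=-\frac{f_{xx}\,(y^0)'''(0)}{12\,\TT}.}
\end{equation}
\end{enumerate}
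\end{theorem}

\subsection{Sharpness and the choice of method}

Let \(\omega_K\) be the monic polynomial of degree \(s+1\) that vanishes at
the Lobatto points of \(K\).  The van der Pol system near a fold is
\begin{equation}
 \label{eq:vdp}
 \eps x'=x^2-\tfrac13x^3-y,\qquad y'=x-\lambda .
\end{equation}
Its singular canard has \(x^0=(y^0)'=2-\sqrt{4-2t}\).  We take
\(I=[-1,3/2]\) and put
\[
 C_s=\frac{s+1}{(s+2)!}\,(y^0)^{(s+2)}(0)>0 .
\]

\begin{theorem}[The uniform rate is attained]
 \label{thm:sharp}
Consider \eqref{eq:vdp} with \(s\ge2\) and \(j=J\).
\begin{enumerate}
\item[(a)] If \(k\le Mk_*\), \(0\le\eps\le k^3\), and \(t=0\) is a Gauss
point of a cell \(K\), then
\[
 \lambda_k-\lambda^\eps=-C_s\,\omega_K(0)+\ord(k^{s+3/2}),
 \qquad \abs{\omega_K(0)}\asymp k^{s+1}.
\]
\item[(b)] There is a sequence of meshes with \(k=2k_*\to0\) on which
\(\abs{\lambda_k-\lambda^\eps}\ge C^{-1}k^{s+1}\abs{\log k}\) for
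\(\eps=0\), and for all \(\eps>0\) that are small enough in terms of \(k\).
\end{enumerate}
\end{theorem}

For comparison, apply \(s\)-stage Gauss collocation, \(s\ge2\), to
\begin{equation}
 \label{eq:canonical}
 \eps x'=x^2-y,\quad y'=x-\lambda,\qquad
 x^2-y=\eps\xi\ \text{ at }t=\pm1,\quad x(-1)=-\tfrac12 .
\end{equation}
The canard \((x,y,\lambda)=(t/2,\ t^2/4-\eps/2,\ 0)\) solves the collocation
equations on every mesh.

\begin{proposition}[Gauss collocation can be singular]
 \label{prop:gauss}
For each \(s\ge2\) there is \(M\) with the following property.  There are
arbitrarily small \(k,\eps>0\) and meshes with \(k\le Mk_*\) for which the
Jacobian of the Gauss collocation equations for \eqref{eq:canonical} is
singular at this canard.
\end{proposition}

\subsection{Proof architecture}

We first differentiate the linearized fast equation and evaluate it at the
Gauss points.  An exact cell identity then gives a G{\aa}rding inequality,
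and (H3) removes its lower-order term.  A contraction argument produces the
discrete canard.  Finally, the same cell identity bounds an exact discrete
adjoint kernel, which gains the additional factor \(\rho\) in the threshold.
Proposition~\ref{prop:exact} is not used before the proof of
Theorem~\ref{thm:convergence}.  Its own proof relies only on results
established before that point.

\section{The differentiated scheme and its energy identity}
\label{sec:identity}

Let \(P_K\) be the Legendre polynomial of degree \(s\) on \(K\), equal to one
at the right endpoint.  Its zeros are the Gauss points.  The polynomial
\(\omega_K'\) is a multiple of \(P_K\), so it vanishes at these points.  For
\(w\in V\) write
\[
 w=\Pi w+w^\top,
\]
where \(\Pi\) is the cellwise \(L^2\) projection onto \(\PP_{s-1}\) and
\(w^\top\) is a multiple of \(P_K\) on each cell.  Then \(w=\Pi w\) at the
Gauss points, and
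\begin{equation}
 \label{eq:quadrature}
 \int_Kw_1w_2\dd t=Q_K(w_1w_2)+\int_Kw_1^\top w_2^\top\dd t
 \qquad(w_1,w_2\in\PP_s).
\end{equation}
Square brackets denote the increment over \(I\), or over \(K\) when so
indicated, and \(\abs w_\partial=\abs{w(t_-)}+\abs{w(t_+)}\).

We use freely the inverse inequalities
\(\norm q_{L^\infty(K)}\le Ck_K^{-1/2}\norm q_K\) and
\(\norm{q'}_K\le Ck_K^{-1}\norm q_K\) for polynomials of bounded degree.
Scaling on each cell also gives
\begin{equation}
 \label{eq:interpolation}
 \norm{\II\phi}_\infty\le C\norm\phi_\infty,\quad
 \norm{\II\phi}_{H^1}\le C\norm\phi_{H^1},\quad
 \norm{(\II\phi)'}_\sharp\le C\norm\phi_{H^2}.
\end{equation}
For the last bound take \(\tilde\phi=\phi'\) and use
\(\abs{(\II\phi-\phi)'}\le Ck_K^{1/2}\norm{\phi''}_K\) on \(K\).
Multiplication by a fixed smooth function is bounded in
\(\norm\cdot_\sharp\), and \(\norm\phi_Q\le C\norm\phi_\sharp\).

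\begin{lemma}[Discrete integration by parts]
 \label{lem:parts}
For \(w\in V\), \(\tilde\phi\in H^1\), and any Gauss-point data \(\phi\),
\begin{align}
 \label{eq:parts-smooth}
 \abs{Q(\tilde\phi w')}&\le C\norm{\tilde\phi}_{H^1}
   (\norm w+\abs w_\partial),\\
 \label{eq:parts}
 \abs{Q(\phi w')}&\le C\norm\phi_\sharp
   (\norm w+\sqrt\eps\,\norm{w'}+\abs w_\partial).
\end{align}
\end{lemma}

\begin{proof}
Let \(\phi_1\) be the piecewise linear interpolant of \(\tilde\phi\).  Then
\(Q(\phi_1w')=[\phi_1w]-\int\phi_1'w\dd t\), and
\(\abs{\tilde\phi-\phi_1}\le Ck_K^{1/2}\norm{\tilde\phi'}_K\) on \(K\).  The
inverse inequality for \(w'\) gives \eqref{eq:parts-smooth}.  It also gives
\(\rho_K\norm{w'}_K\le C\norm w_K+\sqrt\eps\,\norm{w'}_K\), and
\eqref{eq:parts} follows from \eqref{eq:sharp}.
\end{proof}

\begin{lemma}[Cell identity]
 \label{lem:cell}
For \(w\in\PP_s(K)\) and every \(t_0\in\R\),
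\begin{equation}
 \label{eq:cell}
 \boxed{-Q_K\bigl((t-t_0)ww'\bigr)
 =\tfrac12\norm w_K^2+s\norm{w^\top}_K^2-\tfrac12\bigl[(t-t_0)w^2\bigr]_K .}
\end{equation}
\end{lemma}

\begin{proof}
Comparing leading coefficients shows that
\(((t-t_0)w')^\top=sw^\top\).  Apply \eqref{eq:quadrature} to \((t-t_0)w'\)
and \(w\), and integrate by parts.
\end{proof}

\begin{proposition}[Differentiated scheme]
 \label{prop:differentiated}
Let \(e=(u,v)\in S^{1+m}\), let \(R,G\) be the first two components of
\(Le\), and put \(w=u'\in V\) and \(U=\II u\).  Then \(U'=\Pi w\), and at
every Gauss point
\begin{equation}
 \label{eq:differentiated}
 \eps\chi w'=tw+\kappa U+\chi\,(\gamma v+R'+cG+E),
 \qquad
 \sum_Kk_K^{-4}Q_K(E^2)\le C\norm e_\eps^2 .
\end{equation}
\end{proposition}

\begin{proof}
On a cell, \(u-\II u=u_*\omega_K\) for a constant \(u_*\).  Hence \(U'=w\) at
the Gauss points, so \(U'=\Pi w\).

We claim that, for smooth \(\alpha\) and \(u\in\PP_{s+1}(K)\), the relations
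\begin{equation}
 \label{eq:product}
 (\II(\alpha u))'=\alpha u'+\alpha'\II u,\qquad
 \II(\alpha u)=\alpha\,\II u
\end{equation}
hold at the Gauss points up to \(\ord(k_K^2\norm u_{W^{1,\infty}(K)})\).

The first relation is exact for \(\alpha=1\).  It is also exact for
\(\alpha=t\).  Indeed, \(tu-\II(tu)=\omega_Kl\) with \(l\) affine and
\(l'=u_*\), so that at a Gauss point
\[
 (\II(tu))'=tu'+u-u_*\omega_K=tu'+\II u .
\]
Now split \(u\) into its midpoint value and a remainder \(\tilde u\), with
\(\abs{\tilde u}\le k_K\norm{u'}_{L^\infty(K)}\).  For constant \(u\) the
error is a multiple of \((\II\alpha)'-\alpha'\).  This vanishes at the Gauss
points when \(\alpha\in\PP_2\), and is therefore \(\ord(k_K^2)\).  For
\(\tilde u\) we may subtract from \(\alpha\) its affine Taylor polynomial.
Then \(\alpha=\ord(k_K^2)\) and \(\alpha'=\ord(k_K)\), and each of the three
terms has the claimed size.  For the second relation, constant \(u\) gives
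\(\II\alpha-\alpha=\ord(k_K^2)\), and for \(\tilde u\) we may subtract a
constant from \(\alpha\).  This proves the claim.

Differentiate \(\eps u'=\II(au+cv)+R\).  Use \eqref{eq:product}, the equation
\(v'=\II(pu+Bv)+G\), and \(\II v=v+\ord(k_K^2\norm{v''}_{L^\infty(K)})\).
At the Gauss points this gives
\[
 \eps w'=aw+\beta U+\gamma v+R'+cG+E,\qquad
 \abs E\le Ck_K^2\bigl(\norm u_{W^{1,\infty}(K)}
   +\norm v_{W^{2,\infty}(K)}\bigr).
\]
Multiply by \(\chi\) and apply the first inverse inequality.
\end{proof}

\section{Stability on arbitrary meshes and the discrete canard}
\label{sec:stability}

\subsection{A uniform G{\aa}rding inequality}

\begin{lemma}[Coercivity through the fold]
 \label{lem:garding}
Let \(w,U\in V\) satisfy \(U'=\Pi w\), and suppose that
\(\eps\chi w'=tw+\kappa U+\phi\) at the Gauss points.  If \(\rho\) is small,
then
\[
 \norm w+\sqrt\eps\,\norm{w'}
 \le C\bigl(\norm\phi_\sharp+\norm U_\infty+\abs w_\partial\bigr).
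\]
\end{lemma}

\begin{proof}
Denote the left-hand side by \(X\), and the parenthesis on the right by
\(Y\).  Multiply the equation by \(w'\) and apply \(Q\).  Since
\(Q(Uw')=[Uw]-\norm{\Pi w}^2\), Lemma~\ref{lem:cell} gives
\begin{equation}
 \label{eq:energy}
 \begin{aligned}
 \eps Q(\chi w'^2)&+\bigl(\tfrac12-\sigma\bigr)\norm{\Pi w}^2
   +\bigl(s+\tfrac12\bigr)\norm{w^\top}^2\\
 &=\bigl[\tfrac12tw^2-\sigma Uw\bigr]
   +Q\bigl((\kappa+\sigma)Uw'\bigr)+Q(\phi w').
 \end{aligned}
\end{equation}
By (H2), the left-hand side is at least \(C^{-1}X^2\).

Because \(\kappa+\sigma\) vanishes at \(t=0\),
\[
 \norm{(\kappa+\sigma)U}_{H^1}\le C\norm U_\infty+C\norm{t\,\Pi w}.
\]
Freezing \(t\) at the midpoint of each cell shows that
\(\norm{t\,\Pi w}\le\norm{tw}_Q+k\norm w\).  The equation itself gives
\(\norm{tw}_Q\le C(\eps\norm{w'}+Y)\).  Hence
\(\norm{(\kappa+\sigma)U}_{H^1}\le C(Y+\rho X)\).  By
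Lemma~\ref{lem:parts},
\[
 X^2\le CY^2+C(Y+\rho X)(X+Y).
\]
For small \(\rho\) this implies \(X\le CY\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
The slow equation and \eqref{eq:interpolation} give
\[
 \norm v_{H^1}\le C(\norm e_\infty+\norm G),\qquad
 \norm v_{H^2}\le C(\norm e_{H^1}+\norm G_{H^1}).
\]
The slope conditions give
\(\abs w_\partial\le C(\norm e_\infty+\norm{Le}_*)\).  Apply
Lemma~\ref{lem:garding} to \eqref{eq:differentiated}, using
\(\norm E_\sharp\le Ck\norm e_\eps\).  For small \(\rho\) we obtain
\begin{equation}
 \label{eq:garding-full}
 \norm e_\eps\le C(\norm{Le}_*+\norm e_\infty).
\end{equation}

Suppose that \eqref{eq:stability} fails for every \(\rho_0\) and \(C_0\).
Then there are meshes, parameters \(\eps_n\), and functions \(e_n\) with
\(\rho_n\to0\), \(\norm{e_n}_{\eps_n}=1\), and \(\norm{Le_n}_*\to0\).  A
subsequence converges uniformly, and weakly in \(H^1\times H^2\), to some
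\(e\).  By \eqref{eq:interpolation} and uniform continuity,
\(\II(au_n+cv_n)\to au+cv\) uniformly, and likewise in the slow equation.
Also \(\eps_nu_n'\to0\) in \(L^2\).  Thus \(e\) solves \eqref{eq:reduced}
with zero data.  It is smooth by Lemma~\ref{lem:regularity}, so it vanishes
by (H3).  Then \(\norm{e_n}_\infty\to0\), which contradicts
\eqref{eq:garding-full}.  Bijectivity follows because the system is square.
\end{proof}

\subsection{The nonlinear equations}

Varying the coefficients of \(L\) costs one derivative of \(u\).  This loss
is measured by
\begin{equation}
 \label{eq:loss}
 \norm e_{H^2}\le C\rho_*^{-1}\norm e_\eps ,
\end{equation}
which follows from the inverse inequality and the definition of
\(\norm\cdot_\eps\).

\begin{lemma}[Correction of an approximate solution]
 \label{lem:correction}
If \(\eta_0\) and \(\rho\) are small, \(\FF\) has at most one zero in
\(\NN\).  There is \(\eta_1>0\) such that, if \(\bar z\in S^{1+m}\) and
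\(\tau=\norm{\FF(\bar z)}_*\) satisfy
\(\mathsf d(\bar z)+\tau/\rho_*\le\eta_1\), then a zero \(z_k\in\NN\)
exists and \(\norm{z_k-\bar z}_\eps\le2C_0\tau\).
\end{lemma}

\begin{proof}
For \(z\in\NN\) put \(A=D_z(f,g)(z,\eps)-D_z(f,g)(z^0,0)\).  The first two
components of \((\FF'(z)-L)e\) are \(-\II(Ae)\).  We have
\[
 \norm A_\infty\le C(\eps+\norm{z-z^0}_\infty),\qquad
 \norm A_{H^2}\le C(\eps+\norm{z-z^0}_{H^2}),
\]
and the standard product estimate
\[
 \norm{Ae}_{H^2}\le C\bigl(\norm A_\infty\norm e_{H^2}
   +\norm A_{H^2}\norm e_\infty\bigr).
\]
The boundary components are bounded by
\(C(\eps+\norm{z-z^0}_\infty)\norm e_\infty\).  By
\eqref{eq:interpolation}, \eqref{eq:loss}, and \(\eps/\rho_*\le\sqrt\eps\),
\[
 \norm{(\FF'(z)-L)e}_*\le C(\sqrt\eps+\mathsf d(z))\norm e_\eps
 \le(2C_0)^{-1}\norm e_\eps .
\]
Thus \(z\mapsto z-L^{-1}\FF(z)\) has Lipschitz constant \(1/2\) on the convex
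set \(\NN\), which gives uniqueness.  By \eqref{eq:loss}, the ball
\(\norm{z-\bar z}_\eps\le2C_0\tau\) lies in the interior of \(\NN\) when
\(\eta_1\) is small.  The map sends this ball into itself.
\end{proof}

\begin{lemma}[Consistency]
 \label{lem:consistency}
Let \(s\ge2\), and let \(z\) range over a bounded subset of \(C^{s+3}\).
Define \(\bar z\in S^{1+m}\) by
\[
 \bar z''=\Pi z'',\qquad \bar z(t_-)=z(t_-),\qquad \bar z'(t_-)=z'(t_-).
\]
Then \(\bar z\) and \(\bar z'\) agree with \(z\) and \(z'\) at all mesh
points.  On \(K\) we have \((z-\bar z)^{(i)}=\ord(k_K^{s+2-i})\) for
\(i\le2\).  The first two components of \(\FF(\bar z)\) differ from
\(\II(\eps x'-f(z,\eps))\) and \(\II(y'-g(z,\eps))\) by functions that are
\(\ord(k_K^{s+2})\) on \(K\), with derivatives \(\ord(k_K^{s+1})\).
\end{lemma}

\begin{proof}
On each cell \(z''-\bar z''\) is orthogonal to \(\PP_1\).  This gives the
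agreement at the mesh points.  The construction is therefore local and
reproduces \(\PP_{s+1}\), which gives the error bounds.  If
\(z\in\PP_{s+2}(K)\), then \(z'-\bar z'\) vanishes at both endpoints and its
derivative is a multiple of \(P_K\).  Hence it is a multiple of
\(\omega_K\), and \(\bar z'=\II z'\).  For general \(z\) it follows that
\(\bar z'-\II z'=\ord(k_K^{s+2})\).  The difference in the fast component is
\begin{equation}
 \label{eq:Rbar}
 \eps(\bar x'-\II x')+\II\bigl(f(z,\eps)-f(\bar z,\eps)\bigr),
\end{equation}
and the slow component is analogous.  The derivative bound follows by the
inverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
Apply Lemma~\ref{lem:consistency} to \(z=z^\eps\).  The ratio
\(k_K^{s+1}/\rho_K\) increases with \(k_K\), so
\begin{equation}
 \label{eq:tau}
 \tau=\norm{\FF(\bar z)}_*\le C(k^{s+1}/\rho+\delta).
\end{equation}
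Since \(\delta\le\eps\), we get
\(\mathsf d(\bar z)+\tau/\rho_*\le C(\sqrt\eps+k^s/\rho_*)\).
Lemma~\ref{lem:correction} applies, and
\(\norm{\bar z-z^\eps}_{H^1}\le Ck^{s+1}\) completes the proof.
\end{proof}

\section{The discrete fold kernel and the numerical threshold}
\label{sec:threshold}

In this section \(k\le Mk_*\) and \(\rho\) is small.  For the flow, a
residual acts on the threshold through a Gaussian weight of width
\(\sqrt\eps\).  We construct the exact counterpart of this weight for the
scheme.  In the stiff limit it decays only like \(1/\abs t\), which is the
source of the logarithm in \eqref{eq:threshold}.

\subsection{An exact Green identity}

\begin{lemma}[Discrete fold kernel]
 \label{lem:kernel}
There are a piecewise polynomial \(\Psi\) of degree at most \(s-1\), with
\(Q(\Psi)=1\), and a function \(\zeta\in V\) such that, at the Gauss points,
\begin{equation}
 \label{eq:adjoint}
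 \zeta=\eps\chi\Psi,\qquad \zeta'=-t\Psi .
\end{equation}
They satisfy
\begin{equation}
 \label{eq:kernel-bounds}
 \norm\Psi\le C\rho^{-1/2},\qquad \norm\zeta_\infty\le C\rho,\qquad
 Q(\abs\Psi)\le C\abs{\log\rho},
\end{equation}
and, for every \(w\in V\),
\begin{equation}
 \label{eq:green}
 Q\bigl(\Psi(\eps\chi w'-tw)\bigr)=[\zeta w].
\end{equation}
\end{lemma}

\begin{proof}
The homogeneous system \eqref{eq:adjoint} has one more unknown than
equations, so it has a nonzero solution.  Identity \eqref{eq:green} holds
because \(Q\) integrates \((\zeta w)'\) exactly.

Put \(\mathsf m=Q(\Psi)\).  Let \(I_0\subset[-2\rho,2\rho]\) be the union of
the cells that meet \([-\rho,\rho]\).  Let \(\Phi_0\) be continuous, zero to
the left of \(I_0\), equal to \(\mathsf m\) to its right, and affine on
\(I_0\).  The function
\[
 \Theta(t)=\int_{t_-}^t\Psi\dd t-\Phi_0(t)
\]
belongs to \(V\) and vanishes at \(t_\pm\).  Take \(w=\Theta\) in
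\eqref{eq:green} and use Lemma~\ref{lem:cell}:
\[
 \eps Q(\chi\Psi^2)+\tfrac12\norm\Theta^2+s\norm{\Theta^\top}^2
 =\eps Q(\chi\Psi\Phi_0')+Q(t\Theta\Phi_0').
\]
Since \(\norm{\Phi_0'}\le\abs{\mathsf m}\rho^{-1/2}\), \(\abs t\le2\rho\) on
\(I_0\), and \(\eps\le\rho^2\), it follows that
\begin{equation}
 \label{eq:Theta}
 \eps\norm\Psi^2+\norm\Theta^2\le C\mathsf m^2\rho .
\end{equation}
If \(\mathsf m=0\), then \(\Theta=0\), hence \(\Psi=0\) and \(\zeta=0\).  We
may therefore normalize \(\mathsf m=1\).  The first bound in
\eqref{eq:kernel-bounds} follows from \eqref{eq:Theta} directly if
\(\eps\ge k^2\).  If \(\eps\le k^2\), it follows from
\(\Psi=\Theta'+\Phi_0'\) and the inverse inequality.

By \eqref{eq:adjoint}, \(\norm{\zeta'}_{L^2(I_0)}\le C\rho^{1/2}\), so
\(\zeta\) varies by at most \(C\rho\) on \(I_0\).  At some Gauss point of
\(I_0\) we have \(\abs\Psi\le C/\rho\), and there
\(\abs\zeta\le C\eps/\rho\le C\rho\).  Thus \(\abs\zeta\le C\rho\) on
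\(I_0\).

Let \(K=[t_n,t_{n+1}]\) lie to the right of \(I_0\).  At its Gauss points,
\(\zeta\zeta'=-\eps\chi t\Psi^2\le0\), and therefore
\begin{equation}
 \label{eq:monotone}
 \zeta(t_n)^2-\zeta(t_{n+1})^2=2\eps Q_K(\chi t\Psi^2)\ge0 .
\end{equation}
Apply Lemma~\ref{lem:cell} to \(\zeta\) with \(t_0=t_{n+1}\).  The left-hand
side of \eqref{eq:cell} is nonpositive, so
\(\norm\zeta_K^2\le k_K\zeta(t_n)^2\).  Hence \(\abs\zeta\le C\rho\) on
\(K\).  The argument to the left of \(I_0\) is symmetric.

Finally, \(I_0\) contributes at most \(C\rho^{1/2}\norm\Psi\le C\) to
\(Q(\abs\Psi)\).  Let \(Q_1\) be the Gauss rule on the remaining cells.  Then
\(Q_1(1/\abs t)\le C\abs{\log\rho}\).  If \(\eps\le k^2\), we have
\(\abs\Psi=\abs{\zeta'/t}\le C/\abs t\) at its nodes.  If \(\eps\ge k^2\),
summing \eqref{eq:monotone} on both sides gives
\(Q_1(\abs t\Psi^2)\le C\rho^2/\eps\le C\), and we apply the
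Cauchy--Schwarz inequality.  The last bound follows in both cases.
\end{proof}

\begin{proposition}[Response at the fold]
 \label{prop:response}
In the planar case, let \(\bar z\) satisfy the hypothesis of
Lemma~\ref{lem:correction}, and suppose that
\(\tau+\norm{\bar z-z^0}_{H^1}=\ord(\rho^2)\).  Let \(\bar R,\bar G\) be the
first two components of \(\FF(\bar z)\), and put \(e=(u,v)=z_k-\bar z\).
Then
\begin{align}
 \label{eq:response-c}
 c(0)v(0)&=\ord(\rho\tau+\norm{\bar R}_\infty),\\
 \label{eq:response-gamma}
 \mu:=\chi(0)\gamma(0)v(0)
 &=Q\bigl(\Psi\chi(\bar R'+c\bar G)\bigr)+\ord(\rho\tau).
\end{align}
Consequently,
\begin{equation}
 \label{eq:response}
 \abs{v(0)}\le C\rho\tau
 +C\abs{\log\rho}\bigl(\norm{\bar R}_{W^{1,\infty}}
   +\norm{\bar G}_\infty\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We know that \(\norm e_\eps\le C\tau\).  Subtracting the equations for
\(z_k\) and \(\bar z\) shows that the first two components of \(Le\) are
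\[
 (R,G)=-(\bar R,\bar G)+\II(\bar Ae),\qquad
 \bar A=\int_0^1D_z(f,g)(\bar z+\theta e,\eps)\dd\theta-D_z(f,g)(z^0,0).
\]
Since \(\norm{\bar A}_{H^1}\le C\rho^2\),
\begin{equation}
 \label{eq:nonlinear-rest}
 \norm{\II(\bar Ae)}_{H^1}\le C\rho^2\tau .
\end{equation}

At a mesh point \(t_n\) with \(\abs{t_n}\le k\), the fast equation reads
\(cv=\eps w-au-R\), where \(w=u'\).  Here \(\abs{a(t_n)}\le Ck\) and
\(\abs{(cv)(t_n)-(cv)(0)}\le Ck\tau\).  Moreover,
\[
 \eps\norm w_\infty\le C\eps\norm w^{1/2}\norm w_{H^1}^{1/2}
 \le C\eps^{3/4}\tau .
\]
This proves \eqref{eq:response-c}.

In the planar case \(\kappa(0)=0\).  Hence
\[
 H=\frac\kappa t\,U+\frac{\chi\gamma v-\mu}t
 \qquad\text{satisfies}\qquad \norm H_{H^1}\le C\tau ;
\]
for the second term, write it as
\(\int_0^1(\chi\gamma v)'(\theta t)\dd\theta\) and use \(v\in H^2\).
Equation \eqref{eq:differentiated} becomes
\begin{equation}
 \label{eq:with-mu}
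 \eps\chi w'-tw=\mu+tH+\chi(R'+cG+E).
\end{equation}
Test it with \(\Psi\).  By \eqref{eq:adjoint} and \eqref{eq:green},
\[
 \mu=[\zeta w]+Q(H\zeta')-Q\bigl(\Psi\chi(R'+cG+E)\bigr).
\]
The slope conditions give \(\abs w_\partial\le C\tau\), so the first term is
\(\ord(\rho\tau)\).  So is the second, by \eqref{eq:parts-smooth} and
\eqref{eq:kernel-bounds}.  The error \(E\) and the term
\eqref{eq:nonlinear-rest} contribute at most
\(C\rho^2\tau\norm\Psi\le C\rho^{3/2}\tau\).  This proves
\eqref{eq:response-gamma}.  The rows \(c(0)\) and \(\gamma(0)\) are
independent by \eqref{eq:planar-data}, and \eqref{eq:response} follows.
\end{proof}

\subsection{From the response to the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
(a) Take \(\bar z\) from the proof of Theorem~\ref{thm:convergence}.  Its
parameter component is \(\lambda^\eps\).  By \eqref{eq:tau} and \(s\ge2\),
Proposition~\ref{prop:response} applies, with
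\(\rho\tau\le C(k^{s+1}+\rho\delta)\).  Lemma~\ref{lem:consistency} gives
\(\norm{\bar R}_{W^{1,\infty}}+\norm{\bar G}_\infty\le Ck^{s+1}\).  Now use
\eqref{eq:response}.

(b) By Lemma~\ref{lem:solvable}, problem \eqref{eq:reduced} has a smooth
solution \(e_2=(u_2,v_2)\) for
\[
 \phi=0,\qquad \psi=\bigl(\tfrac1{12}(y^0)''',\,0\bigr),\qquad r=0 .
\]
Its parameter component is a constant.  At \(t=0\), equations
\eqref{eq:reduced} and \eqref{eq:reduced-diff} give \(cv_2=0\) and
\(\gamma v_2=-\frac1{12}f_y(y^0)'''\).  By \eqref{eq:planar-data}, this
constant is \(\Ktr\).

Put \(\hat z=z^\eps+k^2(e_2-\frac1{12}(z^0)'')\), which is bounded in
\(C^5\).  Define \(\bar z\in S^3\) by
\[
 \bar z'=\II\hat z',\qquad
 \bar z(t_-)=\hat z(t_-)+\tfrac{k^2}{12}\hat z''(t_-).
\]
The Euler--Maclaurin formula gives
\([\bar z]_K=[\hat z+\frac{k^2}{12}\hat z'']_K+\ord(k^5)\).  Hence, at the
mesh points,
\[
 \bar z=z^\eps+k^2e_2+\ord(k^2\eps+k^4),
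\]
and the first difference quotients of the remainder obey the same bound.
Substitute this into \eqref{eq:F}.  At the mesh points,
\begin{align*}
 \bar R&=-k^2(au_2+cv_2)+\ord(k^2\rho^2),\\
 \bar G&=k^2(v_2'-pu_2-Bv_2-\psi)+\ord(k^2\rho^2),
\end{align*}
again together with first difference quotients.  Both leading terms vanish.
Since \(\bar R\) and \(\bar G\) are piecewise linear, their
\(W^{1,\infty}\) norms are \(\ord(k^2\rho^2)\).  The boundary residuals are
\(\ord(k^2+\delta)\), so \(\tau\le C(k^2+\delta)\le C\rho^2\).  Also
\(\norm{\bar z-z^0}_{H^1}\le C\rho^2\) and \(\mathsf d(\bar z)\le C\rho\).
Lemma~\ref{lem:correction} and Proposition~\ref{prop:response} apply.  The
parameter component of \(\bar z\) is \(\lambda^\eps+\Ktr k^2\), and
\eqref{eq:response} proves \eqref{eq:trapezoid}.
\end{proof}

\section{Consequences and interpretation}
\label{sec:consequences}

\subsection{The trapezoidal coefficient in fold jets}

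In the normalized chart of \cite{Lu}, one has \(f_{xx}=2\) and
\(\TT=-(D+2)\).  The critical curve is \(y=x^2+F_3x^3+\ord(x^4)\), and the
slow drift on it is \(x+G_2x^2+\ord(x^3)\).  The singular canard therefore
has \((x^0)'(0)=\frac12\) and \((x^0)''(0)=\frac14G_2-\frac38F_3\).  With
\(\Xi=F_3-2G_2\), this gives
\[
 (y^0)'''(0)=-\frac38\,\Xi,\qquad \Ktr=-\frac{\Xi}{16(D+2)} .
\]
Since \(k^2=h^2\eps^2\), this is the trapezoidal coefficient found in
\cite{Lu} by Gaussian transport.  The fold functional \(\Xi\) is thus a
multiple of the third derivative of the slow variable along the singular
canard.  By Theorem~\ref{thm:threshold}, the same coefficient governs the
shift when the Gaussian is much narrower than one cell.

\subsection{The van der Pol fold}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For \eqref{eq:vdp} we have \(\chi(0)=1\) and \(\gamma=(0,1)\).  With
\(\bar z\) as in the proof of Theorem~\ref{thm:convergence}, this gives
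\(\mu=\lambda_k-\lambda^\eps\), and \(\tau\le Ck^s\).

We first compute \(\bar R'\) for \(\eps\le k^3\).  Let \(\Omega_K\) be the
primitive of \(\omega_K\) that vanishes at the left endpoint of \(K\).  The
proof of Lemma~\ref{lem:consistency} shows that, on \(K\),
\[
 y^\eps-\bar y=\frac{(y^0)^{(s+2)}(0)}{(s+1)!}\,\Omega_K
 +\ord\bigl(k^{s+2}(\abs t+k)\bigr).
\]
We have \(\Omega_K-\II\Omega_K=\omega_Kl\), with \(l\) affine and
\(l'=1/(s+2)\).  Hence \((\II\Omega_K)'=\frac{s+1}{s+2}\omega_K\) at the
Gauss points.  Since \(f_y=-1\) and \(f_x=\ord(\abs t+k)\) between \(z^\eps\)
and \(\bar z\), formula \eqref{eq:Rbar} gives, at those points,
\begin{equation}
 \label{eq:Rbar-vdp}
 \bar R'=-C_s\,\omega_K+\ord\bigl(k^{s+1}(\abs t+k)\bigr).
\end{equation}

(a) Evaluate \eqref{eq:with-mu} at the Gauss point \(t=0\).  By the inverse
inequalities, \(\eps w'\), \(E\), and the contribution of
\eqref{eq:nonlinear-rest} are all \(\ord(k^{3/2}\tau)\) there.  Also
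\(\bar G=\ord(k^{s+2})\).  Thus \(\mu=\bar R'(0)+\ord(k^{s+3/2})\), and
\eqref{eq:Rbar-vdp} gives the formula.  No Gauss point is a Lobatto point,
so \(\abs{\omega_K(0)}\asymp k^{s+1}\).

(b) Let \(\eps=0\), and let \(1/k\) be an integer.  Use cells of length \(k\)
on \([-1,0]\), and alternating lengths \(k,k/2\) on \([0,3/2]\).  Number the
cells \(K_n\) from left to right so that \(K_0=[0,k]\).  Denote their lengths
and midpoints by \(k_n\) and \(\bar t_n\).

By \eqref{eq:adjoint} and continuity, \(\zeta=(-1)^{sn}\zeta_0P_{K_n}\) on
\(K_n\), with \(\abs{\zeta_0}\le Ck\).  At the Gauss points,
\(\abs t\ge k/C\) and
\begin{equation}
 \label{eq:Psi-stiff}
 \Psi=-\zeta'/t,\qquad \abs\Psi\le C\abs{\zeta_0}/(k\abs t).
\end{equation}
We claim that \(\abs{\zeta_0}\ge k/C\).  Otherwise, fix a large \(\Lambda\).
Along a subsequence, \eqref{eq:Psi-stiff} shows that the primitive of
\(\Psi\) varies by at most \(1/2\) on \([-\Lambda k,\Lambda k]\).  Then
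\(\abs\Theta\ge1/4\) on one of the two components of
\([-\Lambda k,\Lambda k]\setminus I_0\).  For large \(\Lambda\) this
contradicts \eqref{eq:Theta}.

By scaling, \(Q_K(\omega_KP_K')=d_sk_K^{s+1}\) for a constant \(d_s\).  It is
nonzero because \(\omega_K\) is \(P_K'\) times a quadratic of one sign inside
\(K\).  Insert \eqref{eq:Rbar-vdp} and \eqref{eq:Psi-stiff} into
\eqref{eq:response-gamma}, and replace \(1/t\) by \(1/\bar t_n\) on \(K_n\).
The replacement costs \(\ord(k^{s+3}\sum_n\bar t_n^{-2})=\ord(k^{s+1})\).
Therefore
\[
 \mu=C_sd_s\zeta_0\sum_n\frac{(-1)^{sn}k_n^{s+1}}{\bar t_n}+\ord(k^{s+1}).
\]
Up to \(\ord(k^s)\), the terms with \(n\ge0\) sum to
\[
 \tfrac23\bigl(1+(-1)^s2^{-s-1}\bigr)k^s\abs{\log k}.
\]
To the same accuracy, the terms with \(n<0\) sum to \(-k^s\abs{\log k}\) for
even \(s\), and to zero for odd \(s\).  The total coefficient is nonzero in
both cases.  This proves the lower bound for \(\eps=0\).  On each fixed mesh
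\(\FF'(z_k)\) is invertible, so the bound persists for small \(\eps>0\) by
the implicit function theorem.
\end{proof}

\subsection{Folded saddles and folded nodes}

Let \(m=2\) and \(c(0)\ne0\).  The desingularized reduced field is
\((f_yg,-f_xg)\) on \(\{f=0\}\), and \(z^0(0)\) is one of its equilibria.
Along \(z^0\) the field equals \(-a(t)(z^0)'\), so the eigenvalue tangent to
the canard is \(-a'(0)\).  The field preserves \(f\).  Its trace on
\(\{f=0\}\) at the equilibrium therefore equals its divergence in \(\R^3\),
which is \(c(0)p(0)\).  The other eigenvalue is thus \(\beta(0)\), and
\(\sigma\) is the ratio of the transverse to the tangent eigenvalue.

The true canard of a folded saddle has \(\sigma<0\).  The strong canard of a
folded node has \(0<\sigma<1\) \cite{SW}.  By
Proposition~\ref{prop:nondegenerate}, Theorems~\ref{thm:stability} and
\ref{thm:convergence} apply to every folded saddle, and to folded nodes with
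\(\sigma<1/2\).  The latter include the range \(\sigma<1/3\) in which the
node generates secondary canards \cite{W}.

\begin{remark}[The bound on the eigenvalue ratio]
 \label{rem:half}
Estimate \eqref{eq:stability} can fail for each \(\sigma\in[1/2,1)\) and each
\(s\ge2\).  Consider
\[
 \eps x'=x^2-y_1,\qquad y_1'=(1+\sigma)x-y_2,\qquad y_2'=\sigma/2,
\]
with \(z^0=(t/2,t^2/4,\sigma t/2)\) and \(\ell[e]=v_2(t_-)\).  For small
\(\nu>0\) put
\[
 u=(t^2+\nu^2)^{\sigma/2},\qquad v_1=(1+\sigma)\int_0^tu\dd t,\qquad v_2=0 .
\]
The slow equations and the phase condition hold exactly.  We have
\[
 (tu-v_1)'=tu'-\sigma u=-\sigma\nu^2(t^2+\nu^2)^{\sigma/2-1}.
\]
Hence \(\norm{tu-v_1}_{H^2}=\ord(\nu^{\sigma-1/2})\), and the slope residuals
\(u'-\sigma u/t\) at \(t_\pm\) are \(\ord(\nu^2)\).  As \(\nu\to0\), the norm
\(\norm u_{H^1}\) stays bounded below, and it diverges if \(\sigma=1/2\).
Apply \(L\) with \(\eps=0\) to the interpolants of
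Lemma~\ref{lem:consistency}.  Letting first \(k\to0\) and then \(\nu\to0\)
contradicts \eqref{eq:stability}.
\end{remark}

\section{Conclusion and outlook}
\label{sec:conclusion}

The loss of normal hyperbolicity at a canard point does not force Lobatto
collocation to resolve either of the scales \(\eps\) and \(\sqrt\eps\).
After one differentiation, the crossing of the normal eigenvalue itself
provides coercivity, and the quadrature error reinforces it on every mesh.
What the unresolved fold does change is the order.  The sharp uniform
threshold error on quasi-uniform meshes is \(k^{s+1}\abs{\log k}\) for
\(s\ge2\).

Our results concern slow canard segments with one fast variable.  They locate
a canard explosion but do not approximate its cycles, whose fast jumps
require adapted meshes.  They do not cover weak or secondary canards of a
folded node.  Proposition~\ref{prop:gauss} rules out a general theorem for
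Gauss collocation.  It leaves open whether that method is uniformly stable
on uniform or smoothly graded meshes.

\appendix

\section{The reduced problem and the exact canard}
\label{app:reduced}

\begin{lemma}[Regularity across the fold]
 \label{lem:regularity}
Assume \textup{(H1)} and \textup{(H2)}.  Let \(e=(u,v)\in H^1\times H^2\)
solve the first two equations of \eqref{eq:reduced} with smooth
\(\phi,\psi\).  Then \(e\) is smooth.  If \(\phi=\psi=0\) and \(e(0)=0\),
then \(e=0\).
\end{lemma}

\begin{proof}
Write \(\kappa=-\sigma+t\kappa_1\).  Multiply \eqref{eq:reduced-diff} by
\(\chi\), and use \(tu=\chi(\phi-cv)\).  This gives
\[
 tu'-\sigma u=H_0,\qquad
 H_0=\chi\bigl(\phi'-c\psi-\gamma v-\kappa_1(\phi-cv)\bigr).
\]
Suppose that \(u\in H^n\) and \(v\in H^{n+1}\) for some \(n\ge1\).  Then
\(w=u^{(n)}\in L^2\) satisfies \(tw'+(n-\sigma)w=H_0^{(n)}\in H^1\).  One
solution is
\begin{equation}
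 \label{eq:fuchs}
 \int_0^1\theta^{n-\sigma-1}H_0^{(n)}(\theta t)\dd\theta ,
\end{equation}
which lies in \(H^1\) by Minkowski's inequality.  On either side of zero, the
homogeneous solutions are multiples of \(\abs t^{\sigma-n}\).  This function
is not in \(L^2\), because \(n-\sigma>1/2\).  Hence \(w\) equals
\eqref{eq:fuchs}.  So \(u\in H^{n+1}\), and the slow equation gives
\(v\in H^{n+2}\).  Induction proves smoothness.

For zero data, \(\abs{H_0'}\le C\abs e\).  Formula \eqref{eq:fuchs} with
\(n=1\) then gives \(\abs{e'(t)}\le C\max_{0\le\theta\le1}\abs{e(\theta t)}\).
Gronwall's inequality proves the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nondegenerate}]
A smooth solution of the first two homogeneous equations in
\eqref{eq:reduced} is determined by \(e(0)\).  By \eqref{eq:reduced} and
\eqref{eq:reduced-diff}, both linear forms vanish on \(e(0)\).  The solution
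space therefore has dimension at most one.  It contains \((z^0)'\), on which
\(\ell\) does not vanish.
\end{proof}

\begin{lemma}[Solvability]
 \label{lem:solvable}
For smooth data, problem \eqref{eq:reduced} has a unique smooth solution.
\end{lemma}

\begin{proof}
Solve \(Le=(-\II\phi,\II\psi,0,r)\) with \(\eps=0\) on meshes with
\(k\to0\).  By Theorem~\ref{thm:stability} and \eqref{eq:interpolation}, the
solutions are bounded in \(H^1\times H^2\).  As in the proof of that theorem,
a weak limit solves \eqref{eq:reduced}.  Apply Lemma~\ref{lem:regularity} and
(H3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Substitute \(\tilde z=z^0+\sum_{i=1}^{J-1}\eps^iz_i\) into
\eqref{eq:system} and \(b=0\).  Each \(z_i\) must solve \eqref{eq:reduced}
with smooth data determined by the earlier terms.  Lemma~\ref{lem:solvable}
provides these functions.  The defects of \(\tilde z\) are then
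\(\ord(\eps^J)\) in every \(C^n\) norm.

Differentiating the fast equation gives
\(\eps\tilde x''=f_x\tilde x'+f_yg+\ord(\eps^J)\).  Comparing this with
\eqref{eq:slopes}, we find by induction on \(j\le J\) that
\begin{equation}
 \label{eq:slope-accuracy}
 \tilde x'=\xi_j(\tilde z,\eps)+\ord(\eps^j)
\end{equation}
near \(t_\pm\), in every \(C^n\) norm.

Fix a small \(\eps>0\).  Use the three-stage Lobatto scheme, with
\(\xi=\xi_J\), on uniform meshes with \(k\to0\).  By
Lemma~\ref{lem:consistency} and \eqref{eq:interpolation}, the interpolant of
\(\tilde z\) has residual \(\tau\le C(\eps^J+k^2)\).
Lemma~\ref{lem:correction} gives discrete canards in \(\NN\).  They are
bounded in \(H^2\), so a subsequence converges in \(C^1\).  The limit
\(z^\eps\) solves \eqref{eq:system}, the condition \(b=0\), and the slope
conditions with \(\xi_J\).  It also satisfies
\(\norm{z^\eps-\tilde z}_\infty\le C\eps^J\).

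Subtract the differential equations for \(z^\eps\) and \(\tilde z\).  Each
derivative costs at most one factor \(\eps^{-1}\), so
\(\norm{z^\eps-\tilde z}_{C^n}\le C\eps^{J-n}\) for \(n\le J-1=s+4\).
Together with \eqref{eq:slope-accuracy}, this proves both estimates.  For
\(\eps=0\), take \(z^0\).
\end{proof}

\section{Singular meshes for Gauss collocation}
\label{app:gauss}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Let \(u,v\in V\) and \(\mu\in\R\) be the variations of \(x,y,\lambda\), and
put \(Z=tu-v\).  At the Gauss points, the linearized equations are
\[
 \eps u'=Z,\qquad v'=u-\mu .
\]
For \(\eps=0\), the boundary conditions are \(u(-1)=0\) and \(Z(\pm1)=0\).

Let \(\eps=0\), and consider a cell \(K_n=[t_n,t_{n+1}]\) with nonzero
endpoints.  There \(Z=(\alpha_0+\alpha_1t)P_{K_n}\), where
\(u^\top=\alpha_1P_{K_n}\), and \(v'=u-\mu-\alpha_1P_{K_n}\).
Differentiating \(Z\) gives
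\begin{equation}
 \label{eq:gauss-cell}
 tu'+\mu=(\alpha_0+\alpha_1t)P_{K_n}',
 \qquad\text{and hence}\qquad \alpha_0P_{K_n}'(0)=\mu .
\end{equation}
Let \(P\) be the standard Legendre polynomial of degree \(s\), and put
\[
 q(\theta)=(1-\theta^2)P'(\theta),\qquad
 \theta_n=-\frac{t_n+t_{n+1}}{t_{n+1}-t_n}.
\]
Suppose that \(q(\theta_n)\ne0\).  If \(\mu=u(t_n)=v(t_n)=0\), then
\eqref{eq:gauss-cell} forces \(\alpha_0=\alpha_1=0\) and \(u=v=0\).  The cell
equations are therefore uniquely solvable for given \(\mu\) and given left
values.  Evaluating \(Z/t\) at the two endpoints gives
\[
 \frac{Z(t_{n+1})}{t_{n+1}}
 =(-1)^s\frac{Z(t_n)}{t_n}+\frac{2\mu}{q(\theta_n)} .
\]
The solution with \(\mu=1\) that meets the two left boundary conditions thus
has
\begin{equation}
 \label{eq:gauss-sum}
 Z(1)=\pm2\sum_n\frac{(-1)^{sn}}{q(\theta_n)},
\end{equation}
where the sign depends only on the number of cells to the right of \(K_0\).

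Fix \(\vartheta\in(0,1)\) with \(q(2\vartheta-1)\ne0\).  For small \(d>0\),
let \(K_0=[-\vartheta d,(1-\vartheta)d]\).  Let \(K_{-2},K_{-1},K_1\) have
lengths \(M_-d,\ d,\ M_+d\), where \(1\le M_\pm\le M\).  Divide each of the
two remaining intervals into equal cells with lengths in \([d,2d]\), in
numbers independent of \(M_\pm\).

On these remaining cells, \(\abs{\theta_n}\ge\abs n\ge2\) and
\(\abs{q(\theta_n)}\ge n^2-1\).  So the terms of the sum in
\eqref{eq:gauss-sum} with \(n\ne1,-2\) have a total bounded independently of
\(d\) and \(M\).  The term \(n=1\) tends to \(+\infty\) as
\(M_+\to\infty\).  The term \(n=-2\) tends to \(-\infty\) as
\(M_-\to\infty\).  For one sufficiently large \(M\), the sum therefore has
opposite signs at \((M_+,M_-)=(M,1)\) and at \((1,M)\).

Fix \(d\).  Along the segment joining these two meshes, the cell equations
remain uniquely solvable for small \(\eps>0\).  The residual of the right
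boundary condition is continuous along the segment, and it still changes
sign.  At one of its zeros, the Jacobian has a kernel vector with \(\mu=1\).
\end{proof}

\end{document}
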